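\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Gg}{\mathcal G}
\DeclareMathOperator{\CN}{CN}
\DeclareMathOperator{\ex}{ex}
\numberwithin{equation}{section}

\title{Extremal 4-uniform hypergraphs without generalized $K_{2,t}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_{2,t}^{(r)}$ be the $r$-uniform hypergraph whose $2t$ edges are obtained by adding either of two fixed vertices to each of $t$ disjoint $(r-1)$-sets. In 2004, Mubayi and Verstra\"ete raised the problem of determining its Tur\'an number, extending a question of Erd\H{o}s. For $r=4$, a construction of Ergemlidze, Jiang and Methuku and an upper bound of Brada\v{c}, Gishboliner, Janzer and Sudakov show that the order of magnitude is $tn^3$. We determine the leading constant for every $t\ge2$ by proving that
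\[
\ex(n,K_{2,t}^{(4)})=\left(\frac{3t-2}{24}+o(1)\right)n^3.
\]
We also solve the corresponding Zarankiewicz problem asymptotically in every even uniformity $r\ge4$: with $r$ parts of size $n$, the maximum is $(t+o(1))n^{r-1}$. Both results follow from a local weight inequality, which develops Zhang's approach to the $3$-uniform Erd\H{o}s--F\"uredi conjecture.
\end{abstract}

\section{Introduction}

In this paper, we solve the $4$-uniform case of a Tur\'an problem of Mubayi and Verstra\"ete asymptotically. An \emph{$r$-graph} $\Hh$ has a vertex set $V(\Hh)$ and a set $E(\Hh)$ of $r$-element edges. For $r,t\ge2$, let $K_{2,t}^{(r)}$ be the $r$-graph with edges
\[
\{x\}\cup Y_i\quad\text{and}\quad\{x'\}\cup Y_i\qquad(1\le i\le t),
\]
where $x\ne x'$ and $Y_1,\ldots,Y_t$ are pairwise disjoint $(r-1)$-sets avoiding $x$ and $x'$. The \emph{Tur\'an number} $\ex(n,K_{2,t}^{(r)})$ is the largest number of edges in a $K_{2,t}^{(r)}$-free $r$-graph on $n$ vertices. We write $z(n,K_{2,t}^{(r)})$ for the same maximum over $r$-partite $r$-graphs with $n$ vertices in each part. In all asymptotic statements, $r$ and $t$ are fixed and $n\to\infty$.

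For $r=2$, the forbidden graph is $K_{2,t}$. The upper bound of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST} and a construction of F\"uredi~\cite{Furedi96} give $\ex(n,K_{2,t})=(\frac12\sqrt{t-1}+o(1))n^{3/2}$ for every $t\ge2$.

The study of hypergraph analogues began with Erd\H{o}s~\cite{Erdos}, who asked for the largest size $f_r(n)$ of an $n$-vertex $r$-graph in which no two disjoint pairs of edges have the same union. Such a configuration is called a generalized $4$-cycle, and $K_{2,2}^{(r)}$ is one of them. F\"uredi~\cite{Furedi84} proved that $f_r(n)=\Theta(n^{r-1})$ for $r\ge3$, and his constant was improved in~\cite{MV,PV}. Huang, Ma and Yang~\cite{HMY} recently determined $f_r(n)$ for $r\ge4$ and large $n$. Zhang~\cite{Zhang} then proved that $f_3(n)=\ex(n,K_{2,2}^{(3)})\le\binom n2$, which is sharp for infinitely many $n$. Mubayi and Verstra\"ete~\cite{MV} initiated the study of general $t$.

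\begin{problem}[Mubayi--Verstra\"ete]\label{prob}
Determine $\ex(n,K_{2,t}^{(r)})$ for $r\ge3$ and $t\ge2$.
\end{problem}

They showed that $\ex(n,K_{2,t}^{(3)})\le t^4\binom n2$, and that $\ex(n,K_{2,t}^{(3)})\ge\frac{2t-1}3\binom n2$ for infinitely many $n$. Ergemlidze, Jiang and Methuku~\cite{EJM} reduced the upper bound to $O(t\log t\cdot n^2)$ and asked how the answer depends on $t$ when $r\ge4$. Using the induced two-edge matchings of a $K_{2,t}$-free graph, they also proved that
\begin{equation}\label{eq:EJM}
\ex(n,K_{2,t}^{(4)})\ge\left(\frac{t-1}8+o(1)\right)n^3.
\end{equation}
The order of magnitude in even uniformity was found by Brada\v{c}, Gishboliner, Janzer and Sudakov.

\begin{theorem}[Brada\v{c}--Gishboliner--Janzer--Sudakov~\cite{BGJS}]\label{thm:BGJS}
There is an absolute constant $C$ such that $\ex(n,K_{2,t}^{(r)})\le Ctn^{r-1}$ for all $r\ge3$ and $t\ge2$. For every even $r\ge4$, there is $c_r>0$ such that $\ex(n,K_{2,t}^{(r)})\ge c_rtn^{r-1}$ whenever $t\ge2$ and $n$ is sufficiently large.
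\end{theorem}

Related results for $K_{s,t}^{(r)}$ with $s\ge3$ appear in~\cite{BGJS,MY}. To our knowledge, the leading constant in Problem~\ref{prob} has not been determined for any $r\ge3$ and $t\ge3$.

We find this constant for $r=4$ and every $t$. It comes from an inequality that holds in every uniformity $r\ge4$. Let $\Hh$ be an $r$-graph. Its \emph{shadow} $\partial\Hh$ is the family of $(r-1)$-sets lying in an edge. The \emph{common link} $\CN(x,x')$ of two distinct vertices is the family of $(r-1)$-sets $f$ for which both $f\cup\{x\}$ and $f\cup\{x'\}$ are edges. Thus $\Hh$ is $K_{2,t}^{(r)}$-free exactly when no common link has $t$ pairwise disjoint members.

A \emph{sunflower at $y$} is a family of sets containing $y$ that become pairwise disjoint when $y$ is removed. These disjoint sets are its \emph{petals}. Call $y$ a \emph{center} of $\{x,x'\}$ if $\CN(x,x')$ contains a sunflower at $y$ with $rt$ members. Let $D(\Hh)$ be the set of tuples $(x,x',y,Z)$ such that $y$ is a center of $\{x,x'\}$, $Z$ is an $(r-3)$-set avoiding $y$, and $Z\cup\{y\}$ lies in a member of $\CN(x,x')$.

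\begin{theorem}\label{thm:main}
Let $r\ge4$, $t\ge2$ and $\varepsilon>0$. For all sufficiently large $n$, every $K_{2,t}^{(r)}$-free $r$-graph $\Hh$ on $n$ vertices satisfies
\[
r|E(\Hh)|\le|\partial\Hh|+\frac{|D(\Hh)|}{r-2}+\varepsilon n^{r-1}.
\]
\end{theorem}

We will see that a pair has at most $t-1$ centers. This bounds $|D(\Hh)|$ and leads to the following two results.

\begin{theorem}\label{thm:turan}
For every $r\ge4$ and $t\ge2$,
\[
\ex(n,K_{2,t}^{(r)})\le\left(\frac{(r-1)(t-1)+1}{r}+o(1)\right)\binom n{r-1}.
\]
The bound is attained when $r=4$; that is,
\[
\ex(n,K_{2,t}^{(4)})=\left(\frac{3t-2}{24}+o(1)\right)n^3.
\]
\end{theorem}

\begin{theorem}\label{thm:zar}
For every $r\ge4$ and $t\ge2$, we have $z(n,K_{2,t}^{(r)})\le(t+o(1))n^{r-1}$. Equality holds whenever $r$ is even.
\end{theorem}

In particular, \eqref{eq:EJM} falls short of the truth by $(\frac1{24}+o(1))n^3$ for every $t$. The missing edges are supplied by a partial Steiner quadruple system. The construction for Theorem~\ref{thm:zar} is that of~\cite{BGJS}, with a subgroup of order $t$ in place of $t-1$. For $t\ge3$, we make no claim that Theorem~\ref{thm:turan} is sharp when $r\ge5$, or that Theorem~\ref{thm:zar} is sharp when $r$ is odd.

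The method comes from Zhang~\cite{Zhang}. He distributes one unit from each shadow pair and each common link among the edges, and reads the resulting charge of an edge from a tripartite graph on its completions. Our charge and auxiliary graph are modelled on his, and the identity~\eqref{eq:transfer} also occurs in his proof. His argument relies on every common link being a star or a triangle, which fails here. We use instead the centers of common links, as in the delta-system method~\cite{DEF}. Vertices covering common links also play a central role in~\cite{BGJS,HMY,MY}. In particular, Lemma~\ref{lem:mutual} is a local counterpart of the finding of Ma and Yang~\cite{MY} that, in dense $K_{s,t}^{(r)}$-free hypergraphs with $s\ge3$, such vertices link the parts in mutual pairs.

Section~\ref{sec:charges} defines the charge on a suitable subhypergraph. Section~\ref{sec:local} shows that every edge there has charge at least $r$, and gives a separate estimate for the edges through one vertex. Section~\ref{sec:proof} shows that these two estimates account for almost all edges, and presents the constructions.

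\section{Local charges}\label{sec:charges}

Fix $r\ge4$ and $t\ge2$, and let $\Hh$ be a $K_{2,t}^{(r)}$-free $r$-graph on a set $V$ of $n$ vertices. Constants implicit in $O(\cdot)$ depend only on $r$ and $t$. We abbreviate $f\cup\{x\}$ and $f\setminus\{x\}$ to $f+x$ and $f-x$. For a pair $q=\{x,x'\}$, write $\CN(q)=\CN(x,x')$, and let $S(q)$ be the set of its centers. Common links and centers always refer to $\Hh$, even when we work in a subhypergraph. For $Y\subseteq V$, let $D_Y$ be the set of tuples $(x,x',y,Z)\in D(\Hh)$ with $y\in Y$.

If $y\notin S(q)$, choose a maximal sunflower at $y$ in $\CN(q)$, possibly empty, and let $T(q,y)$ be the union of its petals. Then $y\notin T(q,y)$ and $|T(q,y)|<r^2t$. By maximality,
\begin{equation}\label{eq:noncenter}
\text{every member of $\CN(q)$ containing $y$ meets $T(q,y)$.}
\end{equation}

\begin{lemma}\label{lem:centers}
Every pair $q$ satisfies $|S(q)|\le t-1$. Moreover, there is a set $U(q)\supseteq S(q)$ of size $O(1)$ such that each member of $\CN(q)$ contains either a center of $q$ or two vertices of $U(q)$.
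\end{lemma}

\begin{proof}
Suppose that $y_1,\ldots,y_t$ are distinct centers. For $i=1,\ldots,t$ in turn, choose a member $f_i$ of a sunflower at $y_i$ whose petal avoids $f_1,\ldots,f_{i-1}$ and $y_{i+1},\ldots,y_t$. This is possible because at most $(r-1)(t-1)$ vertices must be avoided and there are $rt$ disjoint petals. The sets $f_1,\ldots,f_t$ are pairwise disjoint, a contradiction.

Let $M$ be the union of a maximal family of disjoint members of $\CN(q)$. Then $|M|\le(r-1)(t-1)$, and every member of $\CN(q)$ meets $M$. By~\eqref{eq:noncenter}, we may take
\[
U(q)=S(q)\cup M\cup\bigcup_{y\in M\setminus S(q)}T(q,y).\qedhere
\]
\end{proof}

In particular, every member of $\CN(q)$ meets $U(q)$. We enlarge this set once, by putting
\begin{equation}\label{eq:W}
W(q)=U(q)\cup\bigcup_{p\in\binom{U(q)}2}U(p).
\end{equation}
We still have $|W(q)|=O(1)$. A member $f$ of $\CN(q)$ is \emph{regular} if $|f\cap W(q)|=1$. In that case Lemma~\ref{lem:centers} shows that the vertex of $f\cap W(q)$ is a center of $q$, and we denote it by $c(q,f)$. A member that is not regular contains at least two vertices of $W(q)$.

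A subhypergraph $\Gg\subseteq\Hh$ is \emph{clean} if, whenever $f+x$ and $f+x'$ are distinct edges of $\Gg$, the set $f$ is a regular member of $\CN(x,x')$. Let $\Gg$ be clean and let $E\in E(\Gg)$. For $v\in E$, define
\[
X_v=\{x_v:x\in V\setminus E,\ E-v+x\in E(\Gg)\}.
\]
The subscript is a tag that keeps the sets $X_v$ disjoint. The set $E-v$ lies in exactly $|X_v|+1$ edges of $\Gg$. Let $K_E$ be the $r$-partite graph with parts $X_v$, $v\in E$, in which, for $v\ne w$,
\[
\{x_v,z_w\}\in E(K_E)\quad\Longleftrightarrow\quad x\ne z\ \text{ and }\ (E\setminus\{v,w\})\cup\{x,z\}\in E(\Gg).
\]
Write $\deg_w(\xi)$ for the number of neighbors in $X_w$ of a vertex $\xi$ of $K_E$. The \emph{target} of $x_v$ is the vertex
\[
\tau(x_v)=c(\{v,x\},E-v)\in E-v,
\]
which is defined because $\Gg$ is clean. The \emph{charge} of $E$ is
\begin{equation}\label{eq:charge}
C(E)=\sum_{v\in E}\frac1{|X_v|+1}
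+\frac1{r-2}\sum_{v\in E}\ \sum_{\xi\in X_v}\ \sum_{w\in E\setminus\{v,\tau(\xi)\}}\frac1{\deg_w(\xi)+1}.
\end{equation}

\begin{lemma}\label{lem:sum}
If $\Gg$ is clean and all its edges lie in $Y\subseteq V$, then
\[
\sum_{E\in E(\Gg)}C(E)\le|\partial\Gg|+\frac{|D_Y|}{r-2}.
\]
\end{lemma}

\begin{proof}
A member of $\partial\Gg$ lying in $d$ edges contributes $1/d$ to the first sum in~\eqref{eq:charge} for each of them. These sums therefore add up to $|\partial\Gg|$.

A term of the triple sum is indexed by $(E,v,x_v,w)$. Assign it to the tuple $(v,x,y,Z)$, where $y=\tau(x_v)$ and $Z=E\setminus\{v,y,w\}$. This tuple belongs to $D_Y$, since $y$ is a center of $\{v,x\}$ and $Z+y\subseteq E-v\in\CN(v,x)$.

Now fix a tuple $(v,x,y,Z)$, and let
\[
L=\{z\in V:Z\cup\{y,z,v\}\in E(\Gg)\text{ and }Z\cup\{y,z,x\}\in E(\Gg)\}.
\]
A term assigned to this tuple has $w\in L$ and $E=Z\cup\{y,w,v\}$, so it is determined by $w$. In $K_E$, the neighbors of $x_v$ in $X_w$ are exactly the vertices $z_w$ with $z\in L-w$. Hence the term equals $1/|L|$. The terms assigned to one tuple thus have sum at most one.
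\end{proof}

\section{Local estimates}\label{sec:local}

The enlargement in~\eqref{eq:W} was made in order to obtain the following restriction on the edges of $K_E$.

\begin{lemma}\label{lem:mutual}
Let $\Gg$ be clean, let $E\in E(\Gg)$, and let $\{x_v,z_w\}$ be an edge of $K_E$. Then $\tau(x_v)=w$ if and only if $\tau(z_w)=v$.
\end{lemma}

\begin{proof}
Put $R=E\setminus\{v,w\}$, $p=\{v,x\}$ and $q=\{w,z\}$. The vertices $v,x,w,z$ are distinct and lie outside $R$. The four sets
\[
R\cup\{v,w\},\qquad R\cup\{v,z\},\qquad R\cup\{x,w\},\qquad R\cup\{x,z\}
\]
are edges, so both $R+v$ and $R+x$ belong to $\CN(q)$.

By symmetry, it suffices to rule out the case $\tau(z_w)=v$ and $\tau(x_v)\in R$. In this case $(R+v)\cap W(q)=\{v\}$ and $v\in S(q)\subseteq U(q)$. Since $R$ avoids $W(q)$ while $R+x$ meets $U(q)$, we also have $x\in U(q)$. Hence $p\subseteq U(q)$, and~\eqref{eq:W} gives $U(p)\subseteq W(q)$. But then $\tau(x_v)\in S(p)\subseteq W(q)$, contrary to $R\cap W(q)=\varnothing$.
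\end{proof}

\begin{lemma}\label{lem:local}
Every edge $E$ of a clean subhypergraph satisfies $C(E)\ge r$.
\end{lemma}

\begin{proof}
For distinct $v,w\in E$, let $a_{vw}$ be the number of vertices of $X_v$ whose target is not $w$. Each vertex of $X_v$ has one target among the $r-1$ vertices of $E-v$. Therefore
\begin{equation}\label{eq:a}
a_{vw}\le|X_v|,\qquad\sum_{w\in E-v}a_{vw}=(r-2)|X_v|.
\end{equation}
If $\xi\in X_v$ and $\tau(\xi)\ne w$, then Lemma~\ref{lem:mutual} shows that no neighbor of $\xi$ in $X_w$ has target $v$. Thus $\deg_w(\xi)\le a_{wv}$. Consequently, the triple sum in~\eqref{eq:charge} is at least
\[
\Sigma=\sum_{v\in E}\ \sum_{w\in E-v}\frac{a_{vw}}{a_{wv}+1}.
\]
We now transfer weight between the terms indexed by $(v,w)$ and $(w,v)$. For $a,b\ge0$,
\begin{equation}\label{eq:transfer}
\frac a{b+1}+\frac b{a+1}=\frac a{a+1}+\frac b{b+1}+\frac{(a-b)^2}{(a+1)(b+1)}.
\end{equation}
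Applying this to every pair $\{v,w\}\subseteq E$, and then using~\eqref{eq:a}, we obtain
\[
\Sigma\ge\sum_{v\in E}\ \sum_{w\in E-v}\frac{a_{vw}}{a_{vw}+1}
\ge\sum_{v\in E}\ \sum_{w\in E-v}\frac{a_{vw}}{|X_v|+1}
=(r-2)\sum_{v\in E}\frac{|X_v|}{|X_v|+1}.
\]
It follows that
\[
C(E)\ge\sum_{v\in E}\left(\frac1{|X_v|+1}+\frac{|X_v|}{|X_v|+1}\right)=r.\qedhere
\]
\end{proof}

\begin{remark}
Suppose that $E$ is split into pairs of partners, all parts of $K_E$ have the same size, every vertex of $X_v$ has the partner of $v$ as its target, and $K_E$ is complete between parts that are not partners. Then $C(E)=r$. Both constructions in Section~\ref{sec:proof} are based on splitting edges into pairs in this way.
\end{remark}

Edges through a vertex of very large degree will not belong to our clean subhypergraph. The next lemma accounts for them. Here $\deg_{\Hh}(a)$ is the number of edges containing $a$.

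\begin{lemma}\label{lem:apex}
Every vertex $a\in V$ satisfies
\[
|D_{\{a\}}|\ge(r-1)(r-2)\deg_{\Hh}(a)-O(n^{r-3/2}).
\]
\end{lemma}

\begin{proof}
For an $(r-3)$-set $Z\subseteq V-a$, let $G_Z$ be the graph in which $x$ and $w$ are adjacent when $Z\cup\{a,x,w\}\in E(\Hh)$. Then
\[
\sum_Z2|E(G_Z)|=(r-1)(r-2)\deg_{\Hh}(a).
\]
Obtain $G'_Z$ from $G_Z$ by repeatedly deleting a vertex of degree less than $\sqrt n$. This removes at most $n^{3/2}$ edges. Let $N(x)$ and $d(x)$ denote neighborhoods and degrees in $G'_Z$. For an ordered pair of distinct vertices of $G'_Z$, set
\[
\omega(x,x',Z)=\frac{|N(x)\cap N(x')|}{d(x)}\le1.
\]
For each $Z$, we have
\[
\sum_{x\ne x'}\omega(x,x',Z)=\sum_x\sum_{w\in N(x)}\frac{d(w)-1}{d(x)}
\ge\sum_{\{x,w\}\in E(G'_Z)}\left(\frac{d(w)}{d(x)}+\frac{d(x)}{d(w)}\right)-n
\ge2|E(G'_Z)|-n.
\]
Summing over the at most $n^{r-3}$ choices of $Z$ gives
\begin{equation}\label{eq:omega}
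\sum_{x,x',Z}\omega(x,x',Z)\ge(r-1)(r-2)\deg_{\Hh}(a)-O(n^{r-3/2}).
\end{equation}

Consider a triple with $\omega(x,x',Z)>0$, and put $q=\{x,x'\}$. For every $w\in N(x)\cap N(x')$, the set $Z\cup\{a,w\}$ belongs to $\CN(q)$. If $a\in S(q)$, then $(x,x',a,Z)\in D_{\{a\}}$, so such triples have total weight at most $|D_{\{a\}}|$.

Suppose instead that $a\notin S(q)$. By~\eqref{eq:noncenter}, either $Z$ meets $T(q,a)$ or $N(x)\cap N(x')\subseteq T(q,a)$. There are $O(n^2\cdot n^{r-4})$ triples of the first kind, each of weight at most one. There are at most $n^{r-1}$ triples of the second kind, each of weight at most $r^2t/\sqrt n$. Together they have weight $O(n^{r-3/2})$, and the lemma follows from~\eqref{eq:omega}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

We first show that, after a bounded number of vertices are set aside, almost all remaining edges form a clean subhypergraph. This step uses $r\ge4$ in an essential way.

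\begin{lemma}\label{lem:clean}
For every $\eta\in(0,1)$, there is $m=m(\eta,r,t)$ such that the following holds for all sufficiently large $n$. There are a set $A\subseteq V$ with $|A|\le m$ and a clean subhypergraph $\Gg\subseteq\Hh$ whose edges avoid $A$, such that
\begin{enumerate}
\item[\textup{(i)}] all but $O(\eta n^{r-1})$ of the edges of $\Hh$ avoiding $A$ belong to $\Gg$;
\item[\textup{(ii)}] $f+a\notin E(\Hh)$ for all $f\in\partial\Gg$ and $a\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J=\lceil1/\eta\rceil$, and put $\delta_j=\eta^{5^j}$ for $0\le j\le J$. The sets
\[
B_j=\{v\in V:\delta_{j+1}n^{r-1}\le\deg_{\Hh}(v)<\delta_jn^{r-1}\}\qquad(0\le j<J)
\]
are disjoint, and the degree sum of $\Hh$ is $O(n^{r-1})$ by Theorem~\ref{thm:BGJS}. Hence some $B_j$ meets only $O(\eta n^{r-1})$ edges. Fix such a $j$, write $\delta=\delta_j$, and let
\[
A=\{v\in V:\deg_{\Hh}(v)\ge\delta n^{r-1}\}.
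\]
Then $|A|=O(1/\delta)$. Since $\delta_J\le\delta\le\eta$, the size of $A$ is bounded in terms of $\eta,r,t$, and we may assume that $\delta^2n\ge2$. Let $\Gg_1$ consist of the edges avoiding $A\cup B_j$. Every vertex has degree less than $\delta^5n^{r-1}$ in $\Gg_1$.

For an $(r-1)$-set $f$, let $d(f)$ be the number of edges of $\Gg_1$ containing it. Call $f$ \emph{heavy} if $d(f)>\delta^2n$. For each vertex $y$,
\[
\sum_{f\ni y}d(f)=(r-1)\deg_{\Gg_1}(y),
\]
so $y$ lies in $O(\delta^3n^{r-2})$ heavy sets. Every member of $\CN(q)$ meets $U(q)$, and therefore each common link has $O(\delta^3n^{r-2})$ heavy members. Summing over ordered pairs of vertices gives
\[
\frac{\delta^2n}2\sum_{f\text{ heavy}}d(f)\le\sum_{f\text{ heavy}}d(f)(d(f)-1)=O(\delta^3n^r).
\]
Thus only $O(\delta n^{r-1})$ edges of $\Gg_1$ contain a heavy set. Delete them, and call the result $\Gg_2$. For $i\le r-1$, a set of $i$ vertices extends to an $(r-1)$-set in at most $n^{r-1-i}$ ways. As $r\ge4$, it follows that
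\begin{equation}\label{eq:codegrees}
\text{every $i$-set with $i\in\{2,3\}$ lies in at most $\delta^2n^{r-i}$ edges of $\Gg_2$.}
\end{equation}

We obtain $\Gg$ from $\Gg_2$ by two further deletions. First, delete every edge $f+x$ for which $f$ is a nonregular member of $\CN(x,x')$ for some $x'\ne x$. Such an edge contains $x$ and two further vertices from $W(\{x,x'\})$. By~\eqref{eq:codegrees}, the number of these edges is
\[
O(n^2\cdot\delta^2n^{r-3})=O(\delta^2n^{r-1}).
\]
Second, delete every edge $f+x$ for which $f+a\in E(\Hh)$ for some $a\in A$. Then $f\in\CN(x,a)$, so the edge contains $x$ and a further vertex from $U(\{x,a\})$. By~\eqref{eq:codegrees}, the number of these edges is
\[
O(n|A|\cdot\delta^2n^{r-2})=O(\delta n^{r-1}).
\]
The first deletion makes $\Gg$ clean, and the second gives~(ii). Since $\delta\le\eta$, the estimates above give~(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
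Let $\eta>0$ be small in terms of $\varepsilon,r,t$, and take $A$ and $\Gg$ from Lemma~\ref{lem:clean}. Lemmas~\ref{lem:sum} and~\ref{lem:local} give
\begin{equation}\label{eq:clean-part}
r|E(\Gg)|\le|\partial\Gg|+\frac{|D_{V\setminus A}|}{r-2}.
\end{equation}

Let $e_A$ be the number of edges of $\Hh$ meeting $A$. Let $\mathcal F$ be the family of $(r-1)$-sets $f\subseteq V\setminus A$ with $f+a\in E(\Hh)$ for some $a\in A$. At most $|A|^2n^{r-2}$ edges have two or more vertices in $A$. Also, for distinct $a,a'\in A$, every member of $\CN(a,a')$ meets $U(\{a,a'\})$, so $|\CN(a,a')|=O(n^{r-2})$. After discarding $O(|A|^2n^{r-2})$ of the edges meeting $A$, we may therefore map the rest injectively into $\mathcal F$ by $E\mapsto E\setminus A$. Hence
\[
e_A\le|\mathcal F|+O(|A|^2n^{r-2}).
\]
Summing Lemma~\ref{lem:apex} over $a\in A$ gives
\[
(r-1)e_A\le\frac{|D_A|}{r-2}+O(|A|n^{r-3/2}).
\]
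Since $|A|\le m$, these two bounds imply
\begin{equation}\label{eq:apex-part}
re_A\le|\mathcal F|+\frac{|D_A|}{r-2}+O(m^2n^{r-3/2}).
\end{equation}

The families $\partial\Gg$ and $\mathcal F$ are contained in $\partial\Hh$, and they are disjoint by Lemma~\ref{lem:clean}(ii). The sets $D_A$ and $D_{V\setminus A}$ partition $D(\Hh)$. Adding~\eqref{eq:clean-part} and~\eqref{eq:apex-part}, and using Lemma~\ref{lem:clean}(i), we conclude that
\[
r|E(\Hh)|\le|\partial\Hh|+\frac{|D(\Hh)|}{r-2}+O(\eta n^{r-1})+O(m^2n^{r-3/2}).
\]
For small $\eta$ and sufficiently large $n$, the last two terms total at most $\varepsilon n^{r-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:turan}]
We have $|\partial\Hh|\le\binom n{r-1}$, and Lemma~\ref{lem:centers} gives
\[
|D(\Hh)|\le(t-1)n^2\binom n{r-3}=\bigl((t-1)(r-1)(r-2)+o(1)\bigr)\binom n{r-1}.
\]
The upper bound now follows from Theorem~\ref{thm:main}. For $r=4$, it equals $(\frac{3t-2}{24}+o(1))n^3$.

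For the lower bound we use the following result of F\"uredi~\cite{Furedi96}. For every prime $p\equiv1\pmod{t-1}$, there is a graph on $(p^2-1)/(t-1)$ vertices, with all degrees equal to $p-1$ or $p$, in which any two vertices have at most $t-1$ common neighbors. By the prime number theorem for arithmetic progressions, we may choose $p=(1+o(1))\sqrt{(t-1)n}$ so that this graph has at most $n$ vertices. Adding isolated vertices, we obtain a graph $G$ on $\mathbb Z_n$ with maximum degree $O(\sqrt n)$ and
\[
|E(G)|=\left(\tfrac12\sqrt{t-1}+o(1)\right)n^{3/2}.
\]

As in~\cite{EJM}, let $\Hh_1$ consist of the $4$-sets that induce exactly two disjoint edges of $G$. Only $O(n^{5/2})$ pairs of edges of $G$ intersect or are joined by a third edge. Hence
\[
|E(\Hh_1)|=\binom{|E(G)|}2-O(n^{5/2})=\left(\frac{t-1}8+o(1)\right)n^3.
\]
Next, choose $s\in\mathbb Z_n$ that is the sum of at least $\binom n4/n$ of the $4$-subsets of $\mathbb Z_n$. Every triple lies in at most one $4$-set with sum $s$, so every pair lies in at most $n$ of them. Let $\Hh_2$ consist of the $4$-sets with sum $s$ that contain no edge of $G$. Then
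\[
|E(\Hh_2)|\ge\frac1n\binom n4-n|E(G)|=\left(\frac1{24}+o(1)\right)n^3.
\]
The two hypergraphs have no common edge, so $\Hh=\Hh_1\cup\Hh_2$ has at least $(\frac{3t-2}{24}+o(1))n^3$ edges.

It remains to check that $\Hh$ is $K_{2,t}^{(4)}$-free. Every triple in $\partial\Hh_1$ contains exactly one edge of $G$. Every triple in $\partial\Hh_2$ contains none, and so it lies in only one edge of $\Hh$. Thus if $f\in\CN(x,x')$, then $f+x$ and $f+x'$ both belong to $\Hh_1$. The vertex of $f$ outside its unique edge of $G$ is adjacent in $G$ to both $x$ and $x'$. There are at most $t-1$ such common neighbors, so $\CN(x,x')$ has no $t$ pairwise disjoint members.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zar}]
Let $\Hh$ be $K_{2,t}^{(r)}$-free and $r$-partite, with parts of size $n$. Then $|\partial\Hh|\le rn^{r-1}$. In a tuple $(x,x',y,Z)\in D(\Hh)$, the vertices $x,x'$ lie in the same part, which gives at most $rn^2$ choices. There are then at most $t-1$ choices for $y$. The set $Z$ has one vertex in each of $r-3$ of the remaining $r-2$ parts. Hence
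\[
|D(\Hh)|\le r(t-1)(r-2)n^{r-1}.
\]
Theorem~\ref{thm:main}, applied with $rn$ vertices, gives $|E(\Hh)|\le(t+o(1))n^{r-1}$.

Now let $r$ be even. Choose a prime $p\equiv1\pmod t$ with $p\le n$ and $p=(1-o(1))n$, and let $\Gamma$ be the subgroup of order $t$ in $\mathbb F_p^\times$. Place a copy of $\mathbb F_p$ in each of the $r$ parts. Following~\cite{BGJS}, make $(x_1,\ldots,x_r)$ an edge when
\[
(x_1+x_2)(x_3+x_4)\cdots(x_{r-1}+x_r)\in\Gamma.
\]
If $x_1,\ldots,x_{r-1}$ are chosen so that the first $r/2-1$ factors are nonzero, there are exactly $t$ choices for $x_r$. The number of edges is therefore
\[
tp^{r/2}(p-1)^{r/2-1}=(t+o(1))n^{r-1}.
\]
Two distinct vertices $x,x'$ with a nonempty common link lie in the same part, and by symmetry we may assume that it is the first. If a member of $\CN(x,x')$ has the vertex $y$ in the second part, then $x+y=\gamma(x'+y)$ for some $\gamma\in\Gamma$. We have $\gamma\ne1$ because $x\ne x'$, and each such $\gamma$ determines $y$. Thus at most $t-1$ vertices meet all members of $\CN(x,x')$, and the hypergraph is $K_{2,t}^{(r)}$-free.
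\end{proof}

\begin{remark}
Huang, Ma and Yang~\cite{HMY} proved that, for $r\ge4$, an $r$-graph with $(1-o(1))\binom n{r-1}$ edges and no generalized $4$-cycle has a vertex lying in almost all of its edges. This is no longer true if only $K_{2,2}^{(4)}$ is forbidden. For $t=2$, the hypergraph $\Hh_1\cup\Hh_2$ above has $(1+o(1))\binom n3$ edges and maximum degree $O(n^2)$.
\end{remark}

\end{document}
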